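\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\noindent}

\title{A short derivation of the finite size emptiness formation
probability of the XXZ spin chain at $\Delta=-\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the product formulas for the Emptiness Formation
Probability of the periodic and twisted XXZ chains at $\Delta=-\frac12$,
which were conjectured by Razumov and Stroganov and proven by Cantini. In a
basis adapted to the exchange equations, this probability is a sum of
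explicit products. The sum is the Laplace expansion of a determinant, whose
homogeneous limit is a Hankel determinant of factorials.
\end{abstract}

\section{Introduction}

Very few correlation functions of interacting spin chains are known in closed
form at finite size. The XXZ chain at $\Delta=-\frac12$ provides one of them,
the Emptiness Formation Probability (EFP): the probability that, in the
ground state, the first $k$ of the $N$ spins all point up.

Set $q=e^{2\pi\ii/3}$. The periodic chain of length $N=2n+1$ has two ground
states, with $u=n+1$ and $u=n$ up spins. We call their EFPs $E^+_N(k)$ and
$E^-_N(k)$. The chain of length $N=2n$ twisted by $q$ has one ground state,
with $u=n$. We call its EFP $E^e_N(k)$. This last state is complex, and
pairing it with itself instead of its conjugate defines the pseudo EFP
$E^{\tilde e}_N(k)$. All four quantities equal $1$ for $k=0$ and vanish for
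$k>u$. The remaining values are fixed by the following result.

\begin{theorem}[Cantini \cite{cantini}]
Let $N\geq2$ and $1\leq k\leq u$. For $\mu=+,-,e$,
\begin{equation}\label{main}
\frac{E^\mu_N(k-1)}{E^\mu_N(k)}=
\frac{(2k-2)!\,(2k-1)!\,(N+k-1)!\,(u-k)!}
{(k-1)!\,(3k-2)!\,(N-k)!\,(u+k-1)!}.
\end{equation}
For $\mu=\tilde e$ the ratio is the right hand side of eq.(\ref{main})
multiplied by $-q\,\frac{3k-2}{3k-1}$.
\end{theorem}

\medskip
The cases $\mu=-,e$ were conjectured by Razumov and Stroganov \cite{rs1,rs2}.
Before Cantini's work, Kitanine, Maillet, Slavnov and Terras had obtained the
limit $N\to\infty$ \cite{kmst}, and Di Francesco, Zinn-Justin and Zuber had
obtained sum rules that give $E^\pm_N(u)$ and $E^{\tilde e}_N(u)$
\cite{dzz}. More recently, Garbali has computed the norm of the twisted
ground state by Bethe ansatz \cite{garbali}, and Morin-Duchesne, Hagendorf
and Cantini have extended the method of \cite{cantini} to a boundary version
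of the EFP \cite{mhc}.

The proof in \cite{cantini} is, to our knowledge, the only one available. It
introduces spectral parameters, following \cite{dz,rsz}, and derives
recursions in $N$, first for the ground state and then for the EFP. It shows
that these recursions characterize the EFP, proposes a determinant, and
verifies the recursions and the initial conditions for it. The homogeneous
limit is then reached through a geometric specialization and the evaluation
of a three-index family of block determinants.

\medskip
We keep the starting point of \cite{cantini}, which is to pair two solutions
of the exchange equations with opposite spectral parameters. The difference
is that we compute this pairing directly. It involves only the components in
which the up spins form a single block on the circle, and these are explicit
products. Their sum is visibly a determinant, and its homogeneous limit is a
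Wronskian that reduces to a Hankel determinant. The length $N$ stays fixed
throughout, no formula has to be guessed, and one computation covers all four
cases.

The tools are not new. The basis we use is a form of the $F$-basis of Maillet
and Sanchez de Santos \cite{ms}, and its biorthogonality is also known as the
orthogonality of weight functions \cite{rtv}. The triplication formula for
the sine was used at this value of $\Delta$ in \cite{kmst,stroganov}. Colomo
and Pronko used Hankel determinants of classical weights to count Alternating
Sign Matrices \cite{cp}. Our contribution is the passage from the EFP to such
a determinant, in Propositions \ref{p:det} and \ref{p:hankel}.

\medskip
Section \ref{s:chain} sets up the chain and the exchange equations, and gives
the formula for scalar products. Section \ref{s:efp} writes the EFP with
spectral parameters as a determinant. Section \ref{s:hom} takes the
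homogeneous limit and proves the Theorem. The ground state with spectral
parameters is known, but Appendix \ref{app} constructs it in our conventions.
The only results we quote without proof are the Yang--Baxter equation and the
value and multiplicity of the ground state energy.

\section{The chain at $\Delta=-\frac12$ and its exchange equations}
\label{s:chain}

Let $\epsilon=0$ for odd $N$ and $\epsilon=1$ for even $N$. With
$\sigma^\pm=\frac12(\sigma^x\pm\ii\sigma^y)$, the hamiltonian on
$(\mathbb C^2)^{\otimes N}$ is
\[
H=\sum_{i=1}^N h_i,\qquad
h_i=-\sigma_i^+\sigma_{i+1}^--\sigma_i^-\sigma_{i+1}^+
+\tfrac14\sigma_i^z\sigma_{i+1}^z,
\]
where $\sigma^z_{N+1}=\sigma^z_1$ and
$\sigma^\pm_{N+1}=q^{\pm\epsilon}\sigma^\pm_1$.\footnote{Reversing the twist
conjugates $H$. In the Theorem this only replaces $-q$ by $-q^{-1}$.}
Let $u$ and $d=N-u$ be the numbers of up and down spins. We use the following
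standard fact (see \cite[Section 2.1]{mhc} and \cite{dzz,hl}): \emph{the
ground state energy is $-3N/4$, and its eigenspace is one-dimensional in each
sector with $|u-d|\leq1$.}

Let $\psi$ span this eigenspace. Then $E^\mu_N(k)=Z(k)/Z(0)$, where
\begin{equation}\label{defZ}
Z(k)=\sum_{\alpha\in\{\up,\dn\}^{N-k}}
\phi_{\up^k\alpha}\,\psi_{\up^k\alpha},\qquad
\phi=\begin{cases}\bar\psi&\text{for }\mu=+,-,e,\\
\psi&\text{for }\mu=\tilde e.\end{cases}
\end{equation}
That $Z(0)\neq0$ for $\mu=\tilde e$ will be part of the proof.

\subsection{Exchange equations}

Put $\gamma=\pi/3$, $s=\sin\gamma=\sqrt3/2$, and
\[
a(t)=\frac{\sin(\gamma+t)}{s},\qquad b(t)=\frac{\sin t}{s}.
\]
We have $a(0)=1$, and
\begin{gather}
b(y)a(-x)-b(x)a(-y)=b(y-x),\label{add}\\
a(t+\gamma)=a(-t),\qquad a(t)a(-t)b(t)=\tfrac13\,b(3t).\label{trip}
\end{gather}
For a list $\bx=(x_1,\dots,x_L)$ we write
\[
A(\bx)=\prod_{i<j}a(x_i-x_j),\qquad B(\bx)=\prod_{i<j}b(x_j-x_i).
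\]
All spectral parameters $x_i$ are real and close to $0$.

In the basis $\up\up,\up\dn,\dn\up,\dn\dn$, the six-vertex $\check R$-matrix
is
\[
\check R(t)=\frac1{a(t)}
\begin{pmatrix}
a(-t)&0&0&0\\ 0&1&b(t)&0\\ 0&b(t)&1&0\\ 0&0&0&a(-t)
\end{pmatrix}.
\]
It is real and symmetric, and $\check R(t)\check R(-t)=1$. Let $\check R_i$
be its action on sites $i,i+1$. The Yang--Baxter equation \cite{baxter} reads
\[
\check R_i(x)\check R_{i+1}(x+y)\check R_i(y)=
\check R_{i+1}(y)\check R_i(x+y)\check R_{i+1}(x).
\]
By a \emph{solution} on $L$ sites we mean a function $\Psi(\bx)$ with values
in $(\mathbb C^2)^{\otimes L}$ that satisfies the exchange equations
\begin{equation}\label{exch}
\Psi(\dots,x_{i+1},x_i,\dots)=\check R_i(x_i-x_{i+1})\,\Psi(\bx),
\qquad 1\leq i<L.
\end{equation}
The complex conjugate of a solution is a solution. Fixing the spins and the
parameters at the first or last few sites gives a solution on the other
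sites.

Let $\bx'$ be a rearrangement of $\bx$. Choose a sequence of adjacent
transpositions leading from $\bx$ to $\bx'$, and let $R(\bx'|\bx)$ be the
product of the corresponding matrices in eq.(\ref{exch}). By the Yang--Baxter
equation and $\check R(t)\check R(-t)=1$, this product does not depend on the
sequence. Every solution satisfies $\Psi(\bx')=R(\bx'|\bx)\Psi(\bx)$, and
\begin{equation}\label{transport}
R(\bx''|\bx')R(\bx'|\bx)=R(\bx''|\bx),\qquad
R(\bx|\bx')^{T}=R(-\bx'|-\bx).
\end{equation}

\subsection{Scalar products of solutions}

Consider the sector with $m$ up spins and $d$ down spins on $L=m+d$ sites,
and let the $x_i$ be distinct. For an $m$-element subset
$S\subset\{1,\dots,L\}$ with complement $\bar S$, let $\bx_S$ and
$\bx_{\bar S}$ be the corresponding sublists of $\bx$. Define
\begin{gather*}
\langle\xi_S|=\langle\up^m\dn^d|\,R(\bx_S,\bx_{\bar S}|\bx),\qquad
|\eta_S\rangle=R(\bx|\bx_{\bar S},\bx_S)\,|\dn^d\up^m\rangle,\\
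w_S=\prod_{i\in S,\;j\in\bar S}\frac{a(x_j-x_i)}{b(x_j-x_i)}.
\end{gather*}

\begin{proposition}\label{p:basis}
On this sector, $\sum_Sw_S\,|\eta_S\rangle\langle\xi_S|=1$. Consequently, any
two solutions $\Phi,\Psi$ with values in the sector satisfy
\begin{equation}\label{scalar}
\sum_\alpha\Phi_\alpha(-\bx)\Psi_\alpha(\bx)=
\sum_S w_S\;\Phi_{\dn^d\up^m}(-\bx_{\bar S},-\bx_S)\;
\Psi_{\up^m\dn^d}(\bx_S,\bx_{\bar S}).
\end{equation}
\end{proposition}

\begin{proof}
The number of subsets $S$ is the dimension of the sector. The first claim
therefore follows if we show that
\[
\langle\xi_S|\eta_T\rangle=
\langle\up^m\dn^d|\,R(\bx_S,\bx_{\bar S}|\bx_{\bar T},\bx_T)\,
|\dn^d\up^m\rangle=\delta_{S,T}/w_S .
\]
Suppose $S\neq T$ and pick $i\in S\cap\bar T$. Reordering the parameters
inside a block of parallel spins only produces a scalar factor, so we may put
$x_i$ first in both lists. Then $R$ does not act on site $1$. The spin at
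that site is $\dn$ in the ket and $\up$ in the bra, so the result is $0$.

Suppose $S=T$. Then $R$ is a product of $md$ matrices $\check R(x_j-x_i)$,
one for each $i\in S$, $j\in\bar S$. The number of pairs of sites with a
$\dn$ to the left of an $\up$ has to drop from $md$ to $0$, and each matrix
lowers it by at most one. Hence each matrix contributes its off-diagonal
entry $b/a$, and the result is $1/w_S$.

To get eq.(\ref{scalar}), insert $\sum_Sw_S|\eta_S\rangle\langle\xi_S|$
between $\Phi(-\bx)^T$ and $\Psi(\bx)$, and use eq.(\ref{transport}).
\end{proof}

\subsection{The ground state with spectral parameters}

The next statement describes the level one solution of the quantum
Knizhnik--Zamolodchikov equations at $q=e^{2\pi\ii/3}$ \cite{rsz,dzz,mhc},
written in trigonometric variables. It is proven in Appendix \ref{app}. We
identify $\up,\dn$ with $+1,-1$.

\begin{proposition}\label{p:psi}
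Let $N\geq2$ and $|u-d|\leq1$. There is a solution $\Psi$ on $N$ sites with
$u$ up spins, analytic near $\bx=\mathbf 0$, such that
\begin{gather}
\Psi_{\up^u\dn^d}(\bx)=e^{\ii\epsilon(x_1+\dots+x_u)}
A(x_1,\dots,x_u)\,A(x_{u+1},\dots,x_N),\label{top}\\
\Psi_{\alpha_2\dots\alpha_N\alpha_1}(x_2,\dots,x_N,x_1)=
e^{-\ii\epsilon\gamma\alpha_1}\,\Psi_{\alpha_1\dots\alpha_N}(\bx).
\label{cyc}
\end{gather}
Moreover $\Psi(\mathbf 0)$ is a ground state of $H$.
\end{proposition}

From now on we take $\psi=\Psi(\mathbf 0)$, so that $Z(u)=1$.

\section{The (pseudo) EFP as a determinant}\label{s:efp}

The four cases differ only through the following constants.
\[
\begin{array}{c|cccc}
\mu&-&+&e&\tilde e\\ \hline
(u,d)&(n,n+1)&(n+1,n)&(n,n)&(n,n)\\
\delta&0&0&1&0\\
\zeta&1&1&1&-q\\
\rho&1&1&1&2
\end{array}
\]
Fix $0\leq k\leq u$, and set $m=u-k$ and $L=N-k=m+d$. The vector
\[
\Psi^{(k)}_\alpha(\bx)=\Psi_{\up^k\alpha}(0^k,x_1,\dots,x_L)
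\]
is a solution on $L$ sites with $m$ up spins. Let $\Phi^{(k)}$ be its complex
conjugate for $\mu=+,-,e$, and let $\Phi^{(k)}=\Psi^{(k)}$ for
$\mu=\tilde e$. The function
\[
Z(k;\bx)=\sum_\alpha\Phi^{(k)}_\alpha(-\bx)\,\Psi^{(k)}_\alpha(\bx)
\]
is continuous, and $Z(k;\mathbf 0)=Z(k)$. Finally, define
\begin{gather*}
F(t)=\zeta\,e^{\ii\delta(2t+\gamma)}\,a(-t)^{2k}\prod_{j=1}^La(x_j-t),\qquad
f_r(t)=F(t)\,b(t)^r\,a(-t)^{m-1-r},\\
\Lambda_0=\{3(2j+1-d):0\leq j<d\}.
\end{gather*}

\begin{proposition}\label{p:det}
There is a constant $C\neq0$, depending only on $d$, such that for distinct
$x_j$
\begin{equation}\label{det}
Z(k;\bx)=\frac{C}{B(\bx)}\,
\det\Bigl[\,f_0(x_j),\dots,f_{m-1}(x_j),\;
\bigl(e^{\ii\lambda x_j}\bigr)_{\lambda\in\Lambda_0}\Bigr]_{1\leq j\leq L}.
\end{equation}
\end{proposition}

\begin{proof}
We apply eq.(\ref{scalar}), which needs two components of $\Psi^{(k)}$. The
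first is given by eq.(\ref{top}). The second is given by eq.(\ref{top}) after
$m$ rotations (\ref{cyc}):
\begin{align*}
\Psi^{(k)}_{\up^m\dn^d}(\bx_S,\bx_{\bar S})&=A(\bx_S)A(\bx_{\bar S})
\prod_{i\in S}e^{\ii\epsilon x_i}a(-x_i)^k,\\
\Psi^{(k)}_{\dn^d\up^m}(\bx_{\bar S},\bx_S)&=A(\bx_S)A(\bx_{\bar S})
\prod_{i\in S}e^{\ii\epsilon(x_i-\gamma)}a(x_i)^k .
\end{align*}
In eq.(\ref{scalar}), each $i\in S$ thus carries the phase
$e^{\ii\epsilon(2x_i+\gamma)}$ if $\mu=+,-,e$, and $e^{-\ii\gamma}=-q$ if
$\mu=\tilde e$. In every case this phase is
$\zeta e^{\ii\delta(2x_i+\gamma)}$. The numerator of $w_S$ combines with
$A(\bx_S)A(-\bx_S)$ into $\prod_{i\in S}\prod_{j=1}^La(x_j-x_i)$. Therefore
\[
Z(k;\bx)=\sum_S\;\prod_{i\in S}F(x_i)\;
\frac{A(\bx_{\bar S})A(-\bx_{\bar S})}
{\prod_{i\in S,\,j\in\bar S}b(x_j-x_i)} .
\]
The denominator equals
$\operatorname{sgn}(S)\,B(\bx)/\bigl(B(\bx_S)B(\bx_{\bar S})\bigr)$, where
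$\operatorname{sgn}(S)$ is the sign of the permutation $(S,\bar S)$. The
triplication formula (\ref{trip}) now gives
\[
Z(k;\bx)=\frac{3^{-d(d-1)/2}}{B(\bx)}\sum_S\operatorname{sgn}(S)\,
\Bigl(B(\bx_S)\prod_{i\in S}F(x_i)\Bigr)\,B(3\bx_{\bar S}).
\]
By Vandermonde's formula and eq.(\ref{add}), the bracket is
$\det[f_r(x_i)]_{i\in S,\,0\leq r<m}$. By Vandermonde's formula again,
$B(3\bx_{\bar S})$ is
$\det[e^{\ii\lambda x_j}]_{j\in\bar S,\,\lambda\in\Lambda_0}$ times a nonzero
constant depending only on $d$. So the sum is the Laplace expansion of
eq.(\ref{det}) along its first $m$ columns.
\end{proof}

\section{Homogeneous limit}\label{s:hom}

Let $M=N+u-1=2u+d-1$. As $\bx\to\mathbf 0$, the function $f_r$ tends to
\[
g_r(t)=\zeta\,e^{\ii\delta(2t+\gamma)}\,b(t)^r\,a(-t)^{M-r},
\]
which no longer depends on $k$. It is a linear combination of the $M+1$
exponentials $e^{\ii\lambda t}$ with
\[
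\lambda\in\Lambda=\{2\delta-M,\;2\delta-M+2,\;\dots,\;2\delta+M\}.
\]
For $\mu=-,+,e,\tilde e$, the endpoints of $\Lambda$ are respectively
\[
(-3n,3n),\quad(-3n-1,3n+1),\quad(3-3n,3n+1),\quad(1-3n,3n-1).
\]
In each case the multiples of $3$ in $\Lambda$ form the set $\Lambda_0$, and
the other two residue classes modulo $3$ are
\[
\Lambda_\pm=\{3(2j+1-u+\delta)\pm\rho:0\leq j<u\}.
\]
Let $\pi_0,\pi_+,\pi_-$ be the monic polynomials with sets of roots
$\Lambda_0,\Lambda_+,\Lambda_-$. For a polynomial $p$ we put
\[
\cL(p)=-\sum_{\lambda\in\Lambda_-}
\frac{p(\lambda)}{\pi_-'(\lambda)\,\pi_+(\lambda)},
\qquad\text{and}\qquad
D_m=\det_{0\leq r,l<m}\bigl[\cL(\lambda^{r+l})\bigr],\quad D_0=1 .
\]

\subsection{Reduction to a Hankel determinant}

\begin{proposition}\label{p:hankel}
There is a constant $C'\neq0$, independent of $k$, such that
\begin{equation}\label{hankel}
Z(k)=C'\;\prod_{j=0}^{L-1}\frac{s^j}{j!}\;
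\prod_{r=0}^{m-1}\frac{\sqrt3\,\zeta\,(M-r)!}{s^{M-r}}\;D_m .
\end{equation}
\end{proposition}

\begin{proof}
Take divided differences of the rows in eq.(\ref{det}) and let
$\bx\to\mathbf 0$. We find that $Z(k)$ is $C\prod_{j<L}(s^j/j!)$ times the
Wronskian at $t=0$ of $g_0,\dots,g_{m-1}$ and the $e^{\ii\lambda t}$,
$\lambda\in\Lambda_0$. These exponentials are annihilated by
$\mathcal D=\prod_{\lambda\in\Lambda_0}(\ii\lambda-\partial_t)$. Row
operations then split the Wronskian into two factors. One is the Wronskian of
the exponentials alone, which is nonzero and depends only on $d$. The other
is
\[
\det_{0\leq r,l<m}\bigl[\partial_t^l\,\mathcal Dg_r(0)\bigr].
\]
(The sign $(-1)^{md}$ from the order of the columns is absorbed in
$\mathcal D$.)

To compute these entries we use an elementary identity. If $P$ is monic of
degree $K+1$ with simple roots, then
\begin{equation}\label{lagr}
\sum_{P(\lambda)=0}\frac{\lambda^j}{P'(\lambda)}=\delta_{j,K}
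\qquad(0\leq j\leq K).
\end{equation}
By interpolation we can write
\[
g_r(t)=\kappa_r\sum_{\lambda\in\Lambda}
\frac{p_r(\lambda)}{(\pi_0\pi_+\pi_-)'(\lambda)}\,e^{\ii\lambda(t-\gamma)},
\]
with $\kappa_r$ a constant and $p_r$ monic of some degree $r'\leq M$. By
eq.(\ref{lagr}), the expansion of the sum at $t=\gamma$ begins with
$(\ii(t-\gamma))^{M-r'}/(M-r')!$. The expansion of $g_r$ begins with
$\zeta(-1)^\delta((\gamma-t)/s)^{M-r}$. Hence
\[
\deg p_r=r,\qquad \kappa_r=\zeta(-1)^\delta\,(M-r)!\,(\ii/s)^{M-r}.
\]
The operator $\mathcal D$ multiplies $e^{\ii\lambda t}$ by
$(-\ii)^d\pi_0(\lambda)$, so
\[
\partial_t^l\,\mathcal Dg_r(0)=\kappa_r\,\ii^l(-\ii)^d
\sum_{\lambda\in\Lambda_+\cup\Lambda_-}
\frac{p_r(\lambda)\,\lambda^l}{(\pi_+\pi_-)'(\lambda)}\,
e^{-\ii\lambda\gamma}.
\]
Since $r+l\leq2u-2$, eq.(\ref{lagr}) shows that this sum would vanish without
the factor $e^{-\ii\lambda\gamma}$. That factor is constant on each of
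$\Lambda_\pm$, where it equals $(-1)^{u-1+\delta}e^{\mp\ii\rho\gamma}$. As
$2\sin\rho\gamma=\sqrt3$, the sum is
$(-1)^{u+\delta}\,\ii\sqrt3\,\cL(p_r\lambda^l)$. Using $M+1=2u+d$, we obtain
\[
\partial_t^l\,\mathcal Dg_r(0)=\ii^{\,l-r}\,
\frac{\sqrt3\,\zeta\,(M-r)!}{s^{M-r}}\;\cL(p_r\lambda^l).
\]
In the determinant the powers of $\ii$ cancel, and each $p_r$ may be replaced
by $\lambda^r$.
\end{proof}

\subsection{Evaluation of the determinant}

The functional $\cL$ is a sum against a Hahn weight, so the next formula is
the squared norm of a Hahn polynomial. We derive it directly.

\begin{proposition}\label{p:eval}
The determinants $D_0,\dots,D_u$ are nonzero. For $1\leq k\leq u$ and
$m=u-k$,
\begin{equation}\label{eval}
\frac{D_{m+1}}{D_m}=\frac{s^{2k-2}}{2}\,
\frac{(2k-2)!\,(2k-1)!\,(u-k)!}{(k-1)!\,(3k-3)!\,(3k-3+\rho)\,(u+k-1)!}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\theta=\rho/3$, $\lambda=\min\Lambda_-+6y$ and
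$P_v(y)=y(y-1)\cdots(y-v+1)$. Then $\pi_-=6^uP_u(y)$ and
$\pi_+=6^uP_u(y-\theta)$. In the entry $\cL(\lambda^r\lambda^l)$ of $D_m$ we
may replace $\lambda^r$ and $\lambda^l$ by the monic polynomials
\[
6^r\,\frac{P_u(y)}{P_v(y)}\quad\text{and}\quad
6^l\,\frac{P_u(y-\theta)}{P_w(y-\theta)},\qquad v=u-r,\quad w=u-l .
\]
The entry becomes
\[
-6^{1-v-w}\sum_{j=0}^{v-1}\frac{1}{P_v'(j)\,P_w(j-\theta)}.
\]
This sum is the $(v-1)$-th forward difference of $1/P_w$ at $-\theta$,
divided by $(v-1)!$. The first forward difference of $1/P_w(y)$ is
$-w/P_{w+1}(y+1)$. Iterating, and writing $(x)_j=x(x+1)\cdots(x+j-1)$, we
find that the entry is
\[
\frac{(-1)^{v+w}\;6^{1-v-w}\;(v+w-2)!}
{(v-1)!\,(1-\theta)_{v-1}\;(w-1)!\,(\theta)_w},
\qquad k+1\leq v,w\leq u .
\]
After removing row and column factors, we are left with
$\det_{0\leq i,j<m}[(2k+i+j)!]$. Dividing its row $i$ by $(2k+i)!$ turns it
into a Vandermonde determinant. Thus, for $0\leq k\leq u$,
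\[
D_{u-k}=\prod_{i=0}^{u-k-1}i!\,(2k+i)!\;
\prod_{v=k+1}^u\frac{6^{1-2v}}{(v-1)!^2\,(1-\theta)_{v-1}\,(\theta)_v}\neq0 .
\]
It follows that
\[
\frac{D_{m+1}}{D_m}=\frac{(u-k)!\,(2k-2)!\,(2k-1)!}{(u+k-1)!}\cdot
\frac{6^{1-2k}}{(k-1)!^2\,(1-\theta)_{k-1}\,(\theta)_k}.
\]
To conclude, use
$(k-1)!\,(1-\theta)_{k-1}(\theta)_k=3^{2-3k}(3k-3)!\,(3k-3+\rho)$ and
$6^{1-2k}3^{3k-2}=s^{2k-2}/2$.
\end{proof}

\runin{Proof of the Theorem}
By Propositions \ref{p:hankel} and \ref{p:eval}, $Z(k)\neq0$ for
$0\leq k\leq u$. Passing from $k$ to $k-1$ increases both $L$ and $m$ by one,
and $M-m=N+k-1$. So eq.(\ref{hankel}) gives
\[
\frac{Z(k-1)}{Z(k)}=\frac{s^{N-k}}{(N-k)!}\cdot
\frac{\sqrt3\,\zeta\,(N+k-1)!}{s^{N+k-1}}\cdot\frac{D_{m+1}}{D_m}.
\]
We substitute eq.(\ref{eval}). Since $\sqrt3=2s$, the powers of $s$ and of
$2$ cancel, and
\[
\frac{E^\mu_N(k-1)}{E^\mu_N(k)}=\zeta\;
\frac{(2k-2)!\,(2k-1)!\,(N+k-1)!\,(u-k)!}
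{(k-1)!\,(3k-3)!\,(3k-3+\rho)\,(N-k)!\,(u+k-1)!}.
\]
For $(\zeta,\rho)=(1,1)$ this is eq.(\ref{main}). For $(\zeta,\rho)=(-q,2)$
it is the formula for the pseudo EFP.\hfill$\square$

\appendix

\section{Construction of the ground state}\label{app}

Here we prove Proposition \ref{p:psi}, using only Proposition \ref{p:basis}.

\runin{Existence}
Call $f(\bx)$ the right hand side of eq.(\ref{top}). For distinct $x_i$ the
$\langle\xi_S|$ form a basis, so the conditions
$\langle\xi_S|\Psi(\bx)=f(\bx_S,\bx_{\bar S})$ define a vector $\Psi(\bx)$
with $u$ up spins. Let $t=x_i-x_{i+1}$. Exchanging $x_i$ and $x_{i+1}$ inside
one of the two blocks multiplies $f$ by $a(-t)/a(t)$, which is also the
eigenvalue of $\check R(t)$ on parallel spins. Hence
\[
\langle\up^u\dn^d|\,R(\bx'|\bx)\,\Psi(\bx)=f(\bx')
\qquad\text{for every rearrangement }\bx'\text{ of }\bx .
\]
By eq.(\ref{transport}), $R(\bx'|\bx)\Psi(\bx)$ then satisfies the conditions
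that define $\Psi(\bx')$. So $\Psi$ is a solution, and eq.(\ref{top}) holds.

One component of eq.(\ref{exch}) reads
\begin{equation}\label{tri}
\Psi_{\dots\dn\up\dots}(\bx)=
\frac{a(t)\,\Psi_{\dots\up\dn\dots}(\dots,x_{i+1},x_i,\dots)
-\Psi_{\dots\up\dn\dots}(\bx)}{b(t)} .
\end{equation}
Starting from $f$, this equation produces all the components. Its numerator
vanishes at $t=0$, so by induction they all extend analytically to a
neighbourhood of $\mathbf 0$.

\runin{Rotation}
For fixed $\alpha_1$ and $x_1$, both sides of eq.(\ref{cyc}) are solutions on
the other $N-1$ sites. By eq.(\ref{tri}) it is enough to compare them for
$\alpha=\up^u\dn^d$ and for $\alpha=\dn\up^u\dn^{d-1}$.

For the first case, consider
$\chi_\beta(y_0,\dots,y_d)=\Psi_{\up^{u-1}\beta}(x_2,\dots,x_u,y_0,\dots,y_d)$.
This is a solution with one up spin, and
$\chi_{\up\dn^d}(\by)=G(y_0)A(y_1,\dots,y_d)$, where
\[
G(t)=e^{\ii\epsilon(t+x_2+\dots+x_u)}A(x_2,\dots,x_u)
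\prod_{j=2}^ua(x_j-t).
\]
We expand $\chi$ in the vectors $|\eta_{\{l\}}\rangle$. In
$\langle\dn^d\up|\eta_{\{l\}}\rangle$, the parameter $y_l$ moves left past
$y_d,\dots,y_{l+1}$ while the up spin stays on the last site. Hence
\[
\langle\dn^d\up|\eta_{\{l\}}\rangle=\frac1{a(y_l-y_d)}
\prod_{j>l}\frac{a(y_l-y_j)}{a(y_j-y_l)},
\]
and Proposition \ref{p:basis} gives
\[
\chi_{\dn^d\up}(\by)=A(y_0,\dots,y_{d-1})\sum_{l=0}^dG(y_l)
\prod_{j\neq l}\frac{a(y_j-y_d)}{b(y_j-y_l)} .
\]
The number $u-1+\epsilon$ equals $d$ or $d-2$, so $G$ is a combination of the
$e^{\ii\lambda t}$ with $\lambda=-d,2-d,\dots,d$. Since
$a(y_j-y_d)=b(y_j-y_d+\gamma)$, the last sum is the Lagrange interpolation
formula for $G(y_d-\gamma)$. Now take $\by=(x_{u+1},\dots,x_N,x_1)$ and use
$a(t+\gamma)=a(-t)$. We get
\begin{equation}\label{first}
\Psi_{\up^{u-1}\dn^d\up}(x_2,\dots,x_N,x_1)=
e^{-\ii\epsilon\gamma}\,\Psi_{\up^u\dn^d}(\bx),
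\end{equation}
which is the first case.

For the second case, note that $\check R$ is invariant under flipping both
spins and under exchanging the two sites. Therefore
\[
\Psi'_{\alpha_1\dots\alpha_N}(\bx)=e^{\ii\epsilon(x_1+\dots+x_N)}\,
\Psi_{-\alpha_N,\dots,-\alpha_1}(-x_N,\dots,-x_1)
\]
is a solution. It satisfies eq.(\ref{top}) with $u$ and $d$ interchanged.
Eq.(\ref{first}) for $\Psi'$ is exactly eq.(\ref{cyc}) for $\Psi$ with
$\alpha=\dn\up^u\dn^{d-1}$.

\runin{Energy}
Let $\psi=\Psi(\mathbf 0)$ and $\psi^{(i)}=\partial_{x_i}\Psi(\mathbf 0)$. We
have $\check R_i(0)=1$ and $\check R_i'(0)=-(h_i+\frac34)/s$. Differentiating
eq.(\ref{exch}) with respect to $x_i$ gives
\[
(h_i+\tfrac34)\,\psi=s\,(\psi^{(i)}-\psi^{(i+1)}),\qquad1\leq i<N .
\]
Write eq.(\ref{cyc}) as $\Psi(x_2,\dots,x_N,x_1)=U\Psi(\bx)$, where $U$ is
$e^{-\ii\epsilon\gamma\sigma_1^z}$ followed by the left shift. Then
$U\psi=\psi$, $U\psi^{(1)}=\psi^{(N)}$ and $U\psi^{(2)}=\psi^{(1)}$. Also
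$U\sigma_1^\pm U^{-1}=q^{\mp\epsilon}\sigma_N^\pm$, so that $Uh_1U^{-1}=h_N$.
Applying $U$ to the equation for $i=1$, we obtain
$(h_N+\frac34)\psi=s(\psi^{(N)}-\psi^{(1)})$. The sum of these $N$ equations
is $H\psi=-\frac{3N}4\psi$. Since $\psi_{\up^u\dn^d}=1$, the vector $\psi$ is
a ground state.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{cantini} L. Cantini, \emph{Finite size emptiness formation
probability of the XXZ spin chain at $\Delta=-\frac12$}, J. Phys. A 45 (2012)
135207, arXiv:1110.2404.

\bibitem{rs1} A. V. Razumov, Yu. G. Stroganov, J. Phys. A 34 (2001) 3185,
arXiv:cond-mat/0012141.

\bibitem{rs2} A. V. Razumov, Yu. G. Stroganov, J. Phys. A 34 (2001) 5335,
arXiv:cond-mat/0102247.

\bibitem{kmst} N. Kitanine, J. M. Maillet, N. A. Slavnov, V. Terras,
J. Phys. A 35 (2002) L385, arXiv:hep-th/0201134.

\bibitem{dzz} P. Di Francesco, P. Zinn-Justin, J.-B. Zuber, J. Stat. Mech.
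(2006) P08011, arXiv:math-ph/0603009.

\bibitem{garbali} A. Garbali, \emph{The scalar product of XXZ spin chain
revisited. Application to the ground state at $\Delta=-1/2$},
arXiv:1411.2938.

\bibitem{mhc} A. Morin-Duchesne, C. Hagendorf, L. Cantini, \emph{Boundary
emptiness formation probabilities in the six-vertex model at
$\Delta=-\frac12$}, J. Phys. A 53 (2020), arXiv:1911.08972.

\bibitem{dz} P. Di Francesco, P. Zinn-Justin, Electron. J. Combin. 12 (2005)
R6, arXiv:math-ph/0410061.

\bibitem{rsz} A. V. Razumov, Yu. G. Stroganov, P. Zinn-Justin, J. Phys. A 40
(2007) 11827, arXiv:0704.3542.

\bibitem{ms} J. M. Maillet, J. Sanchez de Santos, \emph{Drinfel'd twists and
algebraic Bethe ansatz}, arXiv:q-alg/9612012.

\bibitem{rtv} R. Rim\'anyi, V. Tarasov, A. Varchenko, \emph{Trigonometric
weight functions as K-theoretic stable envelope maps for the cotangent bundle
of a flag variety}, arXiv:1411.0478.

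\bibitem{stroganov} Yu. G. Stroganov, \emph{Izergin--Korepin determinant at a
third root of unity}, Theor. Math. Phys. 146 (2006) 53.

\bibitem{cp} F. Colomo, A. G. Pronko, \emph{Square ice, alternating sign
matrices, and classical orthogonal polynomials}, J. Stat. Mech. (2005)
P01005.

\bibitem{hl} C. Hagendorf, J. Li\'enardy, J. Stat. Mech. (2018) 033106,
arXiv:1711.04397.

\bibitem{baxter} R. J. Baxter, \emph{Exactly solved models in statistical
mechanics}, Academic Press, London, 1982.

\end{thebibliography}
\end{document}
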